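\documentclass[pra,aps,onecolumn,10pt]{revtex4}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\artanh}{artanh}
\begin{document}

\title{Exact limits on steady-state one-way and two-way Einstein-Podolsky-Rosen steering in optomechanical interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two cavity fields coupled through a mechanical oscillator can show one-way Einstein-Podolsky-Rosen (EPR) steering in the steady state. The known conditions for this effect refer to particular linear couplings. Here we fix only the damping rates and let the Hamiltonian be arbitrary, with nonlinear interactions and lossless ancillas allowed. We prove that a single entropy inequality is necessary and, up to arbitrarily small errors, sufficient for a covariance matrix of the two fields to occur in a steady state. This gives the exact region of the two Reid steering parameters, in closed form for equal cavity losses. The region does not depend on the mechanical temperature. Without mechanical damping no Hamiltonian gives two-way steering, whereas one-way steering is possible in either direction for every ratio of the losses. With damping, we find the best two-way steering of linear interfaces and the exact condition under which no nonlinear interface does better.
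\end{abstract}

\maketitle

\section{Introduction}

The argument of Einstein, Podolsky, and Rosen \cite{EPR} rests on the fact that a measurement on one part of an entangled system changes the state assigned to the other part. Schr\"odinger called this steering \cite{Sch}. Reid turned it into an inequality for inferred variances \cite{Reid}, and Wiseman, Jones, and Doherty gave it an operational definition \cite{WJD}. The definition treats the two parties differently, and a state may be steerable in one direction only \cite{Bowles}. For Gaussian states and measurements this effect has been observed \cite{Handchen}, and its largest possible size is known \cite{Kogias}.

Tan, Zhang, and Li \cite{TZL} showed that one-way steering arises in the steady state of two cavities coupled to a mechanical oscillator. For negligible mechanical damping their scheme needs unequal cavity losses, and only the lossier field can be steered. Strong mechanical damping gives one-way steering at equal losses, as well as two-way steering. Later proposals control steering with thermal noise \cite{ElQars}, damped auxiliary modes \cite{Sun}, closed coupling loops \cite{Zheng}, or parametric amplifiers \cite{Jia}. Each of them analyzes a chosen linear model. They leave open which restrictions come from the model and which are imposed by the losses.

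A method for questions of this kind was introduced by Sauer, Gneiting, and Buchleitner \cite{Sauer}. A Hamiltonian conserves the spectrum of the density operator, so in a steady state the dissipator must conserve it too. This idea has been developed for Gaussian systems, where it bounds the entanglement that quadratic Hamiltonians can maintain against local damping \cite{RG,LGR,LRG}. More recently, Massel has bounded the squeezing of linear networks \cite{Massel}, and Yoshimura and Hamazaki have related the entropy production of damped bosonic systems to their quantum Fisher information \cite{YH}. To our knowledge, the limits of steady-state steering have not been determined, even for linear systems.

In this paper we determine them for arbitrary Hamiltonians. We first characterize all steady-state covariance matrices of the two fields. We then obtain the exact region of the two steering parameters and apply it to one-way and two-way steering. The restriction on the direction found in Ref.~\cite{TZL} turns out to be a property of that model. The absence of two-way steering at zero mechanical damping holds for every Hamiltonian.

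\section{Model}

We consider two cavity modes $\hat a_1$, $\hat a_2$ and a mechanical mode $\hat b$, with the reservoirs of Ref.~\cite{TZL}. In the rotating frame the master equation is
\begin{align}
\partial_t\rho=-i[\hat H,\rho]+\mathcal D\rho,\qquad
\mathcal D\rho=\sum_L r_L\Big(\hat L\rho\hat L^\dag-\tfrac12\{\hat L^\dag\hat L,\rho\}\Big).
\label{me}
\end{align}
The jump operators $\hat L=\hat a_1,\hat a_2,\hat b,\hat b^\dag$ have the rates $r_L=2\kappa_1$, $2\kappa_2$, $2\gamma_m(\bar n_{\rm th}+1)$, $2\gamma_m\bar n_{\rm th}$. Here $\kappa_j>0$, $\gamma_m\ge0$, and $\bar n_{\rm th}$ is the thermal phonon number. The scheme of Ref.~\cite{TZL} has
\begin{align}
\hat H_0=g_1(\hat a_1\hat b+\hat a_1^\dag\hat b^\dag)+g_2(\hat a_2\hat b^\dag+\hat a_2^\dag\hat b).
\label{h0}
\end{align}

We keep $\mathcal D$ fixed and let $\hat H$ be any time-independent self-adjoint operator on the three modes and an arbitrary lossless ancilla. This covers Kerr and radiation-pressure nonlinearities, direct cavity couplings, and further undamped mediators. We call the interface linear if the ancilla consists of finitely many modes and $\hat H$ is at most quadratic.

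By a steady state we mean a density operator $\rho$ that has finite fourth moments of the three modes and obeys $i[\hat H,\rho]=\mathcal D\rho$. The moment condition makes $\mathcal D\rho$ trace class. The equation then means that $e^{-i\hat Ht}\rho e^{i\hat Ht}$ has the trace-norm derivative $-\mathcal D\rho$ at $t=0$. The state need not be Gaussian or unique.

\section{EPR-steering criteria}

Let $\hat X_j=\hat a_j+\hat a_j^\dag$, $\hat Y_j=-i(\hat a_j-\hat a_j^\dag)$, and $\hat\xi=(\hat X_1,\hat Y_1,\hat X_2,\hat Y_2)$. The covariance matrix $V$ of the cavity fields is defined by $\langle\Delta\hat\xi_k\Delta\hat\xi_l\rangle=V_{kl}+i\Omega_{kl}$, where
\begin{align}
V=\begin{pmatrix}V_1&C\\ C^T&V_2\end{pmatrix},\qquad
\Omega=J\oplus J,\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\end{align}
A real symmetric $V$ is physical if $V+i\Omega\ge0$. With linear inference and the best choice of quadratures, the products of inferred variances are \cite{Reid,WJD,Kogias}
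\begin{align}
S_{12}=\frac{\det V}{\det V_2}\equiv\frac1{s_1^2},\qquad
S_{21}=\frac{\det V}{\det V_1}\equiv\frac1{s_2^2}.
\label{crit}
\end{align}
Equivalently, $s_j^2$ is the determinant of the $j$th diagonal block of $V^{-1}$. Field $j$ is steered by the other field when $s_j>1$. Steering is one-way if exactly one of $s_1,s_2$ exceeds unity, and two-way if both do.

As in Ref.~\cite{TZL}, steering always refers to this criterion. It is sufficient for any state, and it is also necessary for Gaussian states under Gaussian measurements. Non-Gaussian measurements can reveal steering that it misses \cite{Ji,Wollmann}, and we make no statement about them.

Two-mode squeezed thermal states will be important. In such a state the Bogoliubov modes
\begin{align}
\hat c_1=\hat a_1\cosh r+\hat a_2^\dag\sinh r,\qquad
\hat c_2=\hat a_2\cosh r+\hat a_1^\dag\sinh r
\label{bog}
\end{align}
are independent and thermal, with purities $t_j=(2\langle\hat c_j^\dag\hat c_j\rangle+1)^{-1}\in(0,1]$. With $z=\sinh^2r$, inversion of $V$ gives
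\begin{align}
s_j=t_j+z(t_1+t_2).
\label{stms}
\end{align}

\section{Steady states of arbitrary interfaces}

For a physical $V$, and with $w_1=(1,i,0,0)^T$ and $w_2=(0,0,1,i)^T$, we define
\begin{align}
h_j(V)=-1+\frac14\int_{-1}^{1}(1-\lambda)\,w_j^\dag(V+i\lambda\Omega)^{-1}w_j\,d\lambda .
\label{hdef}
\end{align}
The quantity $2\kappa_jh_j(V)$ is the rate at which the loss of cavity $j$ changes the von Neumann entropy of the Gaussian state with covariance matrix $V$. The steady states are governed by the inequality
\begin{align}
\kappa_1h_1(V)+\kappa_2h_2(V)\le\gamma_m ,
\label{main}
\end{align}
in the following sense.

(i) \emph{Every steady state of every Hamiltonian satisfies Eq.~(\ref{main}).}

(ii) \emph{Let a physical $V$ satisfy Eq.~(\ref{main}), and fix any $\bar n_{\rm th}$ and any accuracy. There is a Hamiltonian, with one lossless oscillator as ancilla, that has a steady state and all of whose steady states reproduce $V$ to that accuracy.}

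These statements are proved in Appendices \ref{apA} and \ref{apB}. Their physical content is an entropy budget. In a steady state, the entropy generated by photon loss must leave through the mechanical reservoir. A damped oscillator can dispose of entropy at a rate of at most $2\gamma_m$, and it approaches this rate when it is much hotter than its reservoir. For this reason $\bar n_{\rm th}$ is absent from Eq.~(\ref{main}).

The Hamiltonian in (ii) is nonlinear and is not meant as a laboratory design. It shows that no stronger general restriction exists. Linear interfaces are treated in Sec.~\ref{linear}.

\section{Steering of intracavity fields}

For a two-mode squeezed thermal state, Eq.~(\ref{hdef}) becomes (see Appendix \ref{apA})
\begin{align}
h_1=z\psi(t_2)-(z+1)\psi(-t_1),\qquad
h_2=z\psi(t_1)-(z+1)\psi(-t_2),
\label{htms}
\end{align}
where
\begin{align}
\psi(t)=(1+t)T(t),\qquad T(t)=\frac{\artanh t}{t},\qquad T(0)=1.
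\end{align}
We show in Appendix \ref{apC} that any steerable $V$ can be replaced by a state of this family with the same $s_1$ and $s_2$, without increasing either $h_1$ or $h_2$. This solves the steering problem.

\emph{Label the cavities so that $\delta=s_1-s_2\ge0$, and let $s_1>1$. If the pair $(s_1,s_2)$ occurs in a steady state, then $\delta<1$ and}
\begin{align}
\kappa_1\big[z\psi(t)-(z+1)\psi(-t-\delta)\big]
+\kappa_2\big[z\psi(t+\delta)-(z+1)\psi(-t)\big]\le\gamma_m,
\qquad z=\frac{s_2-t}{2t+\delta},
\label{region}
\end{align}
\emph{for some $t\in(0,1-\delta)$. Conversely, every pair that satisfies these conditions is approached arbitrarily closely by steady states, at any mechanical temperature.}

For equal losses $\kappa_1=\kappa_2=\kappa$, the parameter $t$ can be eliminated (Appendix \ref{apD}). The region is then
\begin{align}
s_1+s_2\le1+\Big(1+\frac{\gamma_m}{\kappa}\Big)\frac{\delta}{\artanh\delta},
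\qquad \delta=|s_1-s_2|<1 .
\label{equal}
\end{align}
Every steerable steady state obeys Eq.~(\ref{equal}), and every steerable pair that obeys it can be approached.

\subsection{Undamped mechanical oscillator $(\gamma_m=0)$}
\label{undamped}

At $\gamma_m=0$, Eq.~(\ref{region}) implies
\begin{align}
\max\{S_{12},S_{21}\}\ge1
\label{nogo}
\end{align}
for all $\kappa_1$ and $\kappa_2$. This is a special case of Eq.~(\ref{twoway}) below. Thus \emph{steady-state steering between two lossy cavities is necessarily one-way unless some other mode is damped}, whatever the interactions and however many lossless mediators are used.

The direction, in contrast, is free. Letting $t\to0$ in Eq.~(\ref{region}) and solving for $s_1=\delta(z+1)$, we find that
\begin{align}
s_1=\frac{\delta\,[\gamma_m+\kappa_1+\kappa_2\psi(\delta)]}{\kappa_1[1-\psi(-\delta)]+\kappa_2[\psi(\delta)-1]},
\qquad s_2=s_1-\delta
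\label{family}
\end{align}
can be approached for any $0<\delta<1$ that gives $s_1>1$. For $\gamma_m=0$ and $\delta=4/5$ this reads
\begin{align}
s_1=\frac45\,\frac{4\kappa_1+9\kappa_2\ln3}{(4-\ln3)\kappa_1+(9\ln3-4)\kappa_2}>1.10 .
\label{example}
\end{align}
Either field can therefore be steered, at every ratio of the losses. Equation (\ref{example}) gives $S_{12}\approx0.822$ for $\kappa_2\ll\kappa_1$, $S_{12}\approx0.626$ for $\kappa_2=\kappa_1$, and $S_{12}\approx0.554$ for $\kappa_2\gg\kappa_1$.

For comparison, $\hat H_0$ at $\gamma_m=0$ gives no steering of field 1 when $\kappa_2\ge\kappa_1$. At any loss ratio it obeys $S_{12}\ge12-8\sqrt2\approx0.686$ (Appendix \ref{apE}). The last two values above are thus better than its overall limit, and they occur where it does not steer field 1 at all.

\subsection{Damped mechanical oscillator $(\gamma_m>0)$}

We first consider one-way steering at equal losses. Imposing $s_2\le1$ in Eq.~(\ref{equal}) gives the exact optimum
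\begin{align}
\sup s_1=\sup_{0<\delta<1}\min\Big\{1+\delta,\ \frac{1+\delta}{2}+\Big(1+\frac{\gamma_m}{\kappa}\Big)\frac{\delta}{2\artanh\delta}\Big\}.
\label{oneway}
\end{align}
In particular, $s_1=1+\delta$ can be approached whenever $\psi(\delta)\le1+\gamma_m/\kappa$. A damping rate $\gamma_m=3\kappa/2$ already allows one-way steering with $S_{12}$ arbitrarily close to $25/81\approx0.31$, at any temperature. Since $\psi$ diverges only logarithmically at $\delta=1$, the optimum tends exponentially in $\gamma_m/\kappa$ to $S_{12}=1/4$. This is the limit for one-way steering of any two-mode Gaussian state \cite{Kogias}.

We next consider two-way steering, for arbitrary losses. Let
\begin{align}
s_*=1+\frac{\gamma_m}{\kappa_1+\kappa_2}.
\end{align}
Appendix \ref{apD} shows that \emph{the bound}
\begin{align}
\max\{S_{12},S_{21}\}\ge s_*^{-2}
\label{twoway}
\end{align}
\emph{holds for all Hamiltonians if and only if}
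\begin{align}
s_*\,|\kappa_1-\kappa_2|\le3\max\{\kappa_1,\kappa_2\}.
\label{cond}
\end{align}
This condition is met for equal losses at any damping, and for all losses when $\gamma_m\le2(\kappa_1+\kappa_2)$. When it fails, the optimum is better than $s_*^{-2}$ and is determined by Eq.~(\ref{region}).

\section{Linear interfaces}
\label{linear}

A linear interface obeys the additional inequality
\begin{align}
\kappa_1s_1+\kappa_2s_2\le\kappa_1+\kappa_2+\gamma_m .
\label{sum}
\end{align}
It follows from the stationarity of the Gaussian purity, which is the lowest-order stabilizability condition of Ref.~\cite{RG} (see Appendix \ref{apE}). Linear interfaces therefore satisfy Eq.~(\ref{twoway}) for all rates.

They also saturate it. With the modes of Eq.~(\ref{bog}), take
\begin{align}
\hat H=G\sum_{k=1}^3k\,\hat e_k^\dag\hat e_k,\qquad
\hat e_k=\frac{\hat c_1+e^{2\pi ik/3}\hat c_2+e^{4\pi ik/3}\hat b}{\sqrt3}.
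\label{flat}
\end{align}
Each normal mode $\hat e_k$ is one third mechanical, so the two Bogoliubov modes are cooled equally. For large $G$ the system is stable, and in the limit $G\to\infty$ we obtain
\begin{align}
s_1=s_2=\frac{\kappa_1+\kappa_2+\gamma_m}{\kappa_1+\kappa_2+\gamma_m(2\bar n_{\rm th}+1)/\cosh2r}.
\label{slin}
\end{align}
This tends to $s_*$ once $\cosh2r\gg2\bar n_{\rm th}+1$.

For equal losses the simpler Hamiltonian $\hat H_0$ is sufficient. We set $g_1=G\sinh r$ and $g_2=G\cosh r$, which is the reservoir-engineering configuration of Wang and Clerk \cite{WC}. Taking $G\to\infty$ and then $r\to\infty$ again gives $s_1,s_2\to s_*$. At equal losses, the scheme of Ref.~\cite{TZL} is thus asymptotically optimal for two-way steering among all Hamiltonians.

It follows that nonlinearity improves the best two-way steering exactly when Eq.~(\ref{cond}) is violated. It can improve one-way steering even without mechanical damping. For $\gamma_m=0$ and $\kappa_2\le\kappa_1/10$, Eq.~(\ref{sum}) restricts every linear interface to $s_1\le1.1$, which is below the value in Eq.~(\ref{example}).

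\section{Conclusion}

We have determined the steady-state EPR steering that two cavity fields can reach at given optical and mechanical damping rates. The answer holds for arbitrary Hamiltonians and is independent of the mechanical temperature. Two-way steering requires a damped third mode, while one-way steering requires neither such a mode nor unequal losses. Linear interfaces are optimal for two-way steering precisely under the condition (\ref{cond}).

The results concern intracavity fields and do not restrict filtered output fields. We have not optimized the photon number or the relaxation time, and some of the optimal values are approached only at diverging photon number. It remains to find simple nonlinear couplings that come close to the one-way optimum.

\appendix

\section{The derivation of the entropy inequality}
\label{apA}

Write $\rho=\sum_jp_j|j\rangle\langle j|$ in a complete eigenbasis, let $L_{ij}=\langle i|\hat L|j\rangle$, and define
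\begin{align}
E[\hat L]=\sum_{ij}|L_{ij}|^2\,p_j\ln\frac{p_j}{p_i}.
\end{align}
The sum $\sum_Lr_LE[\hat L]$ is the entropy rate of the dissipator. We first show that it vanishes in a steady state, without assuming that the entropy is finite.

For $\epsilon>0$ let $\phi(p)=\ln[\max(p,\epsilon)/\epsilon]$. The operator $\phi(\rho)$ has finite rank and is a nondecreasing function of $\rho$. By von Neumann's trace inequality, $\tr[\phi(\rho)e^{-i\hat Ht}\rho e^{i\hat Ht}]$ is therefore maximal at $t=0$. Its derivative vanishes there, which gives
\begin{align}
0=-\tr[\phi(\rho)\mathcal D\rho]
=\sum_Lr_L\sum_{ij}|L_{ij}|^2p_j\ln\frac{\max(p_j,\epsilon)}{\max(p_i,\epsilon)} .
\end{align}
As $\epsilon\downarrow0$, each term keeps its sign and grows in modulus. The negative terms have a finite sum, because $p_j\ln(p_i/p_j)\le p_i$ and $\langle\hat L\hat L^\dag\rangle<\infty$. Monotone convergence yields
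\begin{align}
\sum_Lr_LE[\hat L]=0 .
\label{balance}
\end{align}

Next we bound each term. Put $m_{ij}=[(1+\lambda)p_j+(1-\lambda)p_i]/2$. Integration gives
\begin{align}
p_j\ln\frac{p_j}{p_i}=p_j-p_i+\frac14\int_{-1}^1(1-\lambda)\frac{(p_j-p_i)^2}{m_{ij}}\,d\lambda .
\end{align}
Summing with the weights $|L_{ij}|^2$, and omitting pairs with $p_i=p_j=0$, we have
\begin{align}
E[\hat L]=\langle[\hat L^\dag,\hat L]\rangle+\frac14\int_{-1}^1(1-\lambda)I_\lambda[\hat L]\,d\lambda,
\qquad
I_\lambda[\hat L]=\sum_{ij}|L_{ij}|^2\frac{(p_j-p_i)^2}{m_{ij}}\ge0 .
\label{fisher}
\end{align}
This is a form of the known relation between entropy rates and quantum Fisher information \cite{KS,YH}. It gives $E[\hat b]\ge-1$ and $E[\hat b^\dag]\ge1$. The mechanical terms in Eq.~(\ref{balance}) therefore add up to at least $-2\gamma_m$.

For the cavities we use a Cram\'er-Rao argument \cite{Petz}. Let $\hat L=\hat a_n$ with $n=1,2$, and let $\hat A=\sum_ku_k\Delta\hat\xi_k$ with $u\in\mathbb C^4$. Since $\hat a_n=w_n^T\hat\xi/2$ and $\Omega w_n=iw_n$,
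\begin{align}
\sum_{ij}(p_j-p_i)A_{ij}^*L_{ij}&=\langle[\hat A^\dag,\hat a_n]\rangle=-u^\dag w_n,\\
\sum_{ij}m_{ij}|A_{ij}|^2&=\tfrac{1+\lambda}{2}\langle\hat A^\dag\hat A\rangle+\tfrac{1-\lambda}{2}\langle\hat A\hat A^\dag\rangle=u^\dag(V+i\lambda\Omega)u .
\end{align}
The matrix $V+i\lambda\Omega$ is positive definite for $|\lambda|<1$. The Cauchy-Schwarz inequality with $u=(V+i\lambda\Omega)^{-1}w_n$ gives
\begin{align}
I_\lambda[\hat a_n]\ge w_n^\dag(V+i\lambda\Omega)^{-1}w_n,
\qquad\text{hence}\qquad E[\hat a_n]\ge h_n(V).
\label{cr}
\end{align}
Inserting these bounds into Eq.~(\ref{balance}) proves Eq.~(\ref{main}).

Equality holds in Eq.~(\ref{cr}) when the cavities are in a zero-mean Gaussian state of full rank and are uncorrelated with the rest. Indeed, $\hat a_n$ is then a combination of the ladder operators of the normal modes of this state. The ratio $p_i/p_j$ is constant on the nonzero matrix elements of each ladder operator. The operator with elements $L_{ij}(p_j-p_i)/m_{ij}$, which saturates the Cauchy-Schwarz inequality, is thus linear in $\hat\xi$.

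For a thermal mode $\hat c$ of purity $t$, direct summation gives $E[\hat c]=-\psi(-t)$ and $E[\hat c^\dag]=\psi(t)$. With $\hat a_1=\hat c_1\cosh r-\hat c_2^\dag\sinh r$ and its analogue for $\hat a_2$, this gives Eq.~(\ref{htms}). The case $t_j=1$ follows by monotone convergence in Eq.~(\ref{hdef}).

\section{The construction of a stabilizing Hamiltonian}
\label{apB}

We construct a basis of the total space in which every vector nearly reproduces the target moments, and we make it the eigenbasis of $\hat H$. The entropy condition is needed only to show that a steady state exists. The ancilla weights are borrowed from entanglement embezzling \cite{vDH}, and the existence argument is of the Foster-Lyapunov type \cite{Foster,FR}. A related characterization of catalytic unitary transitions by the entropy is due to Wilming \cite{Wilming}.

\emph{The target.} Adding a small positive multiple of the identity to $V$ strictly lowers both $h_j$. We may therefore assume that Eq.~(\ref{main}) is strict and that the zero-mean Gaussian state with covariance matrix $V$ has full rank. Let $\tau$ be the product of this state with a mechanical thermal state of occupation $\bar m$. Then $\tau\propto e^{-\hat K}$, where $\hat K=\sum_{\alpha=1}^3\beta_\alpha\hat d_\alpha^\dag\hat d_\alpha$ with $\beta_\alpha>0$ and normal modes $\hat d_\alpha$. We denote their Fock states by $|m\rangle$ and the eigenvalues of $\hat K$ by $K_m\ge0$.

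The operator $\hat Q=\mathcal D^\dag\hat K$ is a quadratic polynomial. Evaluating $E[\hat L]$ in the state $\tau$ gives
\begin{align}
\tr(\tau\hat Q)=\sum_Lr_LE[\hat L]
=2\kappa_1h_1+2\kappa_2h_2+2\gamma_m(\bar n_{\rm th}-\bar m)\ln(1+1/\bar m).
\end{align}
The last term tends to $-2\gamma_m$ as $\bar m\to\infty$. We fix $\bar m$ so that $\tr(\tau\hat Q)=-4\eta<0$, and we choose any $0<\epsilon\le\eta$. Let $\mathcal O$ be the finite list consisting of the $\hat\xi_k$, their symmetrized products, $\hat Q$, and $\hat K^2$.

\emph{The basis.} Label the ancilla basis by $n=1,2,\dots$, and assign the number $x=ne^{K_m}$ to the vector $|m,n\rangle$. For a large integer $M$, let shell $M$ be spanned by the vectors with $x\le M^2$. For $\ell>M$, let shell $\ell$ be spanned by those with $(\ell-1)^2<x\le\ell^2$. Write $W_M=M^2$ and $W_\ell=2\ell-1$ for the widths of these intervals.

Shell $\ell$ contains only those $m$ with $K_m\le2\ln\ell$, of which there are $O(\ln^3\ell)$. Each occurs $W_\ell e^{-K_m}$ times, up to an error of at most one. The dimension $d_\ell$ of the shell therefore lies between $\ell$ and $O(\ell^2)$. For $\hat O\in\mathcal O$, the compression of $\hat O$ to the shell has norm $O(\ln^2\ell)$, and its normalized trace is $\tr(\tau\hat O)+O(\ell^{-1}\ln^5\ell)$.

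We use L\'evy's lemma \cite{Ledoux} in the following form. For a Hermitian matrix $O$ and a uniformly random unit vector in $\mathbb C^d$, the expectation value differs from $\tr O/d$ by more than $\epsilon'$ with probability at most $2\exp(-cd\epsilon'^2/\|O\|^2)$, where $c>0$ is an absolute constant. Apply it with $\epsilon'=\epsilon/2$ to the vectors of a Haar-random basis of shell $\ell$. The probability of any failure is at most $O(\ell^2)\exp(-c'\ell\epsilon^2/\ln^4\ell)$, with $c'>0$ independent of $\ell$ and $M$. For large $M$ this is below one for all $\ell\ge M$. Hence there is an orthonormal basis $|k\rangle$, $k=1,2,\dots$, enumerated shell by shell, such that
\begin{align}
\big|\langle k|\hat O|k\rangle-\tr(\tau\hat O)\big|\le\epsilon
\qquad\text{for all $k$ and all $\hat O\in\mathcal O$}.
\label{pin}
\end{align}

Let $\hat F$ equal $2\ln\ell$ on shell $\ell$, and let $\hat F_0=\hat K+\ln\hat n$. Then $\mathcal D^\dag\hat F_0=\hat Q$, and $\hat F-\hat F_0=O(1/\ell)$ on shell $\ell>M$. A jump operator or its adjoint changes $x$ by a bounded factor and has norm $O(\sqrt{\ln\ell})$ on shell $\ell$. For $|k\rangle$ in shell $\ell$ and $\ell\to\infty$, it follows that $\langle k|\mathcal D^\dag\hat F|k\rangle=\langle k|\hat Q|k\rangle+O(\ell^{-1}\ln\ell)$. With Eq.~(\ref{pin}) we obtain
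\begin{align}
\langle k|\mathcal D^\dag\hat F|k\rangle\le-2\eta
\qquad\text{for all $k$ outside a finite set $\mathcal K$}.
\label{drift}
\end{align}

\emph{The Hamiltonian.} Let $\hat\Pi_R$ project onto the first $R$ shells. Define $\mathcal D_R$ by replacing each $\hat L$ with $\hat\Pi_R\hat L\hat\Pi_R$, and put $\mathcal D_\infty=\mathcal D$. Each $\hat L$ and $\hat L^\dag$ maps a basis vector to a finite combination of basis vectors. For fixed $k$ and $l$, the operator $\mathcal D_R^\dag(|l\rangle\langle k|)$ thus has finitely many nonzero entries and is independent of $R$ for large $R$. The element $\langle l|\mathcal D_R^\dag\hat F|k\rangle$ is likewise independent of $R$ for large $R$. The numbers
\begin{align}
B_{kl}=\sup_R\big\|\mathcal D_R^\dag(|l\rangle\langle k|)\big\|,\qquad
C_{kl}=\sup_R\big|\langle l|\mathcal D_R^\dag\hat F|k\rangle\big|+\sum_{\hat O\in\mathcal O}\big|\langle l|\hat O|k\rangle\big|
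\end{align}
are therefore finite. Choose $\omega_1<\omega_2<\cdots$ inductively, growing so fast that $\sum_{k\ne l}B_{kl}C_{kl}/|\omega_k-\omega_l|\le\epsilon$, and set
\begin{align}
\hat H=\sum_k\omega_k|k\rangle\langle k| .
\end{align}
A stationary state of the full or the truncated equation satisfies
\begin{align}
i(\omega_k-\omega_l)\rho_{kl}=\tr\big[\rho\,\mathcal D_R^\dag(|l\rangle\langle k|)\big].
\label{elem}
\end{align}
For a normalized state this gives $|\rho_{kl}|\le B_{kl}/|\omega_k-\omega_l|$, and so
\begin{align}
\sum_{k\ne l}|\rho_{kl}|\,C_{kl}\le\epsilon .
\label{off}
\end{align}

In any steady state, $\tr(\rho\hat O)=\lim_R\tr(\hat\Pi_R\rho\hat\Pi_R\hat O)$ for $\hat O\in\mathcal O$. This holds because $\hat\Pi_R$ commutes with $\hat K$, $\langle\hat K^2\rangle$ is finite, and $(1+\hat K)^{-1}\hat O(1+\hat K)^{-1}$ is bounded. Equations (\ref{pin}) and (\ref{off}) then give $|\tr(\rho\hat O)-\tr(\tau\hat O)|\le2\epsilon$. Every steady state thus has the required covariance matrix, up to an error $O(\epsilon)$.

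\emph{Existence.} The truncated master equation on the range of $\hat\Pi_R$ is finite dimensional, so it has a stationary state $\rho_R$. Since $\hat F$ commutes with $\hat H$, we have $\tr(\rho_R\mathcal D_R^\dag\hat F)=0$. For $|k\rangle$ in the range of $\hat\Pi_R$,
\begin{align}
\langle k|\mathcal D_R^\dag\hat F|k\rangle
=\sum_Lr_L\sum_l|\langle l|\hat\Pi_R\hat L|k\rangle|^2(F_l-F_k)
\le\langle k|\mathcal D^\dag\hat F|k\rangle ,
\end{align}
because truncation removes only jumps that increase $\hat F$. Let $\pi_R$ be the weight of $\rho_R$ on $\mathcal K$, and let $C_0\ge0$ bound the right-hand side on $\mathcal K$. Equations (\ref{drift}) and (\ref{off}) give
\begin{align}
0\le-2\eta(1-\pi_R)+C_0\pi_R+\epsilon,
\qquad\text{hence}\qquad \pi_R\ge\frac{\eta}{C_0+2\eta}.
\end{align}
A subsequence of the $\rho_R$ therefore converges entrywise to a nonzero positive operator of trace at most one. Each of the equations (\ref{elem}) involves finitely many entries, so the limit satisfies them with $R=\infty$. Let $\rho$ be the normalized limit.

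Equations (\ref{pin}) and (\ref{off}), together with monotone convergence, show that $\tr(\rho\hat K^2)<\infty$. The fourth moments are thus finite and $\mathcal D\rho$ is trace class. Finally, Eq.~(\ref{elem}) gives, entry by entry,
\begin{align}
e^{-i\hat Ht}\rho e^{i\hat Ht}-\rho=-\int_0^te^{-i\hat Ht'}(\mathcal D\rho)e^{i\hat Ht'}dt' .
\end{align}
The integrand is continuous in trace norm. Hence $\rho$ is a steady state, and statement (ii) is proved.

\section{The reduction to two-mode squeezed thermal states}
\label{apC}

Let $V$ be physical, with $s_1>1$ and $\delta=s_1-s_2\ge0$. Let $1\ge t_1\ge t_2>0$ be the symplectic eigenvalues of $V^{-1}$, and write $\Sigma=t_1^2+t_2^2$ and $p=t_1t_2$. Local symplectic transformations bring $V^{-1}$ to the standard form \cite{Simon} with diagonal blocks $s_1\openone$, $s_2\openone$ and off-diagonal block ${\rm diag}(c,c')$. Thus
\begin{align}
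\Sigma=s_1^2+s_2^2+2cc',\qquad
p=\sqrt{(s_1s_2-c^2)(s_1s_2-c'^2)}\le s_1s_2-|cc'| .
\end{align}
It follows that $(t_1-t_2)^2=\Sigma-2p\ge\delta^2$, and in particular $\delta<1$.

Define $t_1'\ge t_2'>0$ by $t_1'-t_2'=\delta$ and $t_1'^2+t_2'^2=\Sigma$. Then $p'=t_1't_2'\ge p$ and $t_1'\le t_1\le1$. Let $V'$ be the two-mode squeezed thermal state with these purities and $z=(s_1-t_1')/(t_1'+t_2')>0$. By Eq.~(\ref{stms}), $V'$ has the same $s_1$, $s_2$, and $\Sigma$ as $V$. We now show that $h_j(V')\le h_j(V)$.

Write the upper left block of $(V+i\lambda\Omega)^{-1}$ as $A+i\mu J$. Here $A$ is real, positive definite, and even in $\lambda$, while $\mu$ is real and odd. Since $w_1^\dag(V+i\lambda\Omega)^{-1}w_1=\tr A-2\mu$, we have
\begin{align}
h_1(V)=\int_0^1\Big(\tfrac12\tr A+\lambda\mu-1\Big)d\lambda\ \ge\ \int_0^1(u-y)\,d\lambda,
\qquad u=\sqrt{\det A},\quad y=1-\lambda\mu .
\label{lower}
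\end{align}
Equality holds for $V'$. That state is invariant under opposite phase rotations of the two modes, which makes $A$ proportional to the identity.

To evaluate $u$ and $y$, we use
\begin{align}
\det(V+i\lambda_1J\oplus i\lambda_2J)
=\det V-\lambda_1^2\det V_2-\lambda_2^2\det V_1-2\lambda_1\lambda_2\det C+\lambda_1^2\lambda_2^2 .
\label{det}
\end{align}
Here $\det V=1/p^2$, $\det V_2=s_1^2/p^2$, $\det V_1=s_2^2/p^2$, and $\det V_1+\det V_2+2\det C=\Sigma/p^2$. At $\lambda_1=\lambda_2=\lambda$, Eq.~(\ref{det}) equals $N/p^2$, where
\begin{align}
N=1-\lambda^2\Sigma+\lambda^4p^2=(1-\lambda^2t_1^2)(1-\lambda^2t_2^2).
\label{N}
\end{align}
Its logarithmic derivative with respect to $\lambda_1$ at that point is $2\mu$. Jacobi's identity for complementary minors gives $\det A-\mu^2=(s_1^2-\lambda^2p^2)/N$. With $v=1/N$, these relations become
\begin{align}
y=Yv,\qquad \lambda^2u^2=v\,(Y^2v-1+\lambda^2s_2^2),\qquad
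Y=1-\frac{\lambda^2}{2}(\Sigma-s_1^2+s_2^2).
\label{uy}
\end{align}

Now increase $p$ to $p'$ at fixed $\Sigma$, $s_1$, $s_2$, and $0<\lambda<1$. Then $Y$ is constant and $v$ decreases. The bracket in Eq.~(\ref{uy}) is nonincreasing and is positive at the end point, so $u>0$ throughout. Differentiation gives
\begin{align}
\frac{d(u-y)}{dv}=\frac{y^2+\lambda^2u^2}{2\lambda^2uv}-\frac yv
=\frac{(1-\lambda^2)y^2+\lambda^2(u-y)^2}{2\lambda^2uv}\ge0 .
\end{align}
The last integrand in Eq.~(\ref{lower}) therefore does not increase, and $h_1(V')\le h_1(V)$. This calculation does not use the order of $s_1$ and $s_2$, so it also gives $h_2(V')\le h_2(V)$.

If $V$ satisfies Eq.~(\ref{main}), so does $V'$. We must then have $t_1'<1$, since otherwise $h_2(V')=\infty$. Setting $t=t_2'$ in Eq.~(\ref{htms}) gives Eq.~(\ref{region}). The converse is statement (ii), applied to the two-mode squeezed thermal state with $t_1=t+\delta$ and $t_2=t$.

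\section{The derivation of Eqs.~(\ref{equal}) and (\ref{twoway})}
\label{apD}

By Appendix \ref{apC}, it is enough to treat two-mode squeezed thermal states with $1>t_1\ge t_2>0$ and $\delta=t_1-t_2$. We write $T_j=T(t_j)$ and $p=t_1t_2$.

\emph{Equal losses.} Equations (\ref{stms}) and (\ref{htms}) give
\begin{align}
h_1+h_2=(s_1+s_2-2)B+\delta^2B',
\label{hsum}
\end{align}
where $B=(t_1T_1+t_2T_2)/(t_1+t_2)$ and $\delta^2B'=\delta(T_1-T_2)/(t_1+t_2)$. From $T(t)=\int_0^1d\lambda/(1-\lambda^2t^2)$ we obtain
\begin{align}
B=\int_0^1\frac{1-\lambda^2p}{N}\,d\lambda,\qquad
B'=\int_0^1\frac{\lambda^2}{N}\,d\lambda,\qquad
N=(1-\lambda^2p)^2-\lambda^2\delta^2 .
\end{align}
The first integrand is at least $1/(1-\lambda^2\delta^2)$, so $B\ge T(\delta)$.

Moreover, $B'/B$ is at least the mean of $\lambda^2$ under the weight $1/N$. The ratio
\begin{align}
\frac{N}{1-\lambda^2\delta^2}=1-\frac{\lambda^2p\,(2-\lambda^2p)}{1-\lambda^2\delta^2}
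\end{align}
decreases with $\lambda$. By Chebyshev's integral inequality, that mean is therefore at least the mean under the weight $1/(1-\lambda^2\delta^2)$. This gives $\delta^2B'/B\ge1-1/T(\delta)$.

The condition $h_1+h_2\le\gamma_m/\kappa$ now implies
\begin{align}
s_1+s_2\le2+\frac{\gamma_m}{\kappa B}-\frac{\delta^2B'}{B}\le1+\frac{1+\gamma_m/\kappa}{T(\delta)},
\end{align}
which is Eq.~(\ref{equal}). The second inequality becomes an equality as $t_2\to0$. Every steerable pair that satisfies Eq.~(\ref{equal}) strictly thus satisfies Eq.~(\ref{region}) for small $t$. The boundary pairs are limits of such pairs.

\emph{Two-way steering.} Let $s=s_2\ge1$ and $f_j=h_j-(s-1)$. Equations (\ref{stms}) and (\ref{htms}) give
\begin{align}
f_1&=\delta+z(1+t_2)(T_2-1)-(z+1)(1-t_1)(T_1-1),\nonumber\\
f_2&=z(1+t_1)(T_1-1)-(z+1)(1-t_2)(T_2-1).
\label{ff}
\end{align}
We claim that
\begin{align}
f_2\ge0,\qquad f_1+f_2\ge\delta,\qquad f_1\ge\delta\,(1-s/3).
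\label{three}
\end{align}
The first inequality follows from $T_1\ge T_2\ge1$ and $z(1+t_1)-(z+1)(1-t_2)=s-1\ge0$. The second follows from Eq.~(\ref{hsum}) and $B\ge1$.

For the third, insert $z=(s-t_2)/(t_1+t_2)$ and $z+1=(s+t_1)/(t_1+t_2)$, and use $(s-t_2)(1+t_2)\ge(s+t_2)(1-t_2)$. The result is
\begin{align}
f_1\ge\delta-\frac{t_1^2q(t_1)-t_2^2q(t_2)}{t_1+t_2},\qquad
q(t)=\frac{s+t}{1+t}\cdot\frac{(1-t^2)[T(t)-1]}{t^2}.
\end{align}
The first factor of $q$ is nonincreasing because $s\ge1$. The second is positive and equals $\frac13-\sum_{k\ge1}2t^{2k}/[(2k+1)(2k+3)]$, so it is decreasing. Hence $q(t_1)\le q(t_2)\le s/3$, and the third inequality follows.

For $\kappa_1\le\kappa_2$, Eq.~(\ref{three}) gives $\kappa_1f_1+\kappa_2f_2=\kappa_1(f_1+f_2)+(\kappa_2-\kappa_1)f_2\ge0$. For $\kappa_1>\kappa_2$ it gives
\begin{align}
\kappa_1f_1+\kappa_2f_2=\kappa_2(f_1+f_2)+(\kappa_1-\kappa_2)f_1
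\ge\delta\Big[\kappa_1-\frac s3(\kappa_1-\kappa_2)\Big].
\label{weighted}
\end{align}

Assume Eq.~(\ref{cond}), and suppose that a state with $s_2>s_*$ satisfies Eq.~(\ref{main}). Both $h_j$ increase strictly with $z$, because $\psi(-t)<1<\psi(t)$ for $0<t<1$. Lowering $z$ until $s_2=s_*$ therefore gives $\kappa_1h_1+\kappa_2h_2<\gamma_m$. At $s=s_*$, however,
\begin{align}
\kappa_1h_1+\kappa_2h_2=\gamma_m+\kappa_1f_1+\kappa_2f_2\ge\gamma_m .
\end{align}
This contradiction proves Eq.~(\ref{twoway}).

If Eq.~(\ref{cond}) fails, label the cavities so that $\kappa_1>\kappa_2$. Take $s=s_*$, $t_2\to0$, and small $\delta$. Equation (\ref{ff}) gives $f_1=\delta(1-s/3)+O(\delta^2)$ and $f_2=\delta s/3+O(\delta^2)$. Thus Eq.~(\ref{weighted}) is an equality to first order in $\delta$, and its right-hand side is negative. Equation (\ref{main}) then holds strictly for small $\delta$ and sufficiently small $t_2>0$, and it continues to hold after a slight increase of $z$. By statement (ii), there are steady states with $s_1,s_2>s_*$.

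\section{The steady states of linear interfaces}
\label{apE}

For a linear interface, the covariance matrix $W$ of all modes obeys $\mathbf AW+W\mathbf A^T+\mathbf N=0$. The Hamiltonian part of the drift matrix $\mathbf A$ is traceless, so $\tr\mathbf A=-2(\kappa_1+\kappa_2+\gamma_m)$. The diffusion matrix $\mathbf N$ has the diagonal blocks $2\kappa_1\openone$, $2\kappa_2\openone$, and $2\gamma_m(2\bar n_{\rm th}+1)\openone$, and it vanishes on the ancilla. Multiplying by $W^{-1}$ and taking the trace, we find
\begin{align}
\sum_{j=1}^2\kappa_j\tr(W^{-1})_{jj}+\gamma_m(2\bar n_{\rm th}+1)\tr(W^{-1})_{bb}=2(\kappa_1+\kappa_2+\gamma_m).
\end{align}
Since $V$ is a principal submatrix of $W$, we have $(W^{-1})_{jj}\ge(V^{-1})_{jj}$. The trace of the latter block is at least $2s_j$. Dropping the nonnegative mechanical term gives Eq.~(\ref{sum}).

Consider $\hat H_0$ at $\gamma_m=0$, in its stable regime, and let $n_j=\langle\hat a_j^\dag\hat a_j\rangle$. This Hamiltonian conserves $\hat a_1^\dag\hat a_1-\hat a_2^\dag\hat a_2-\hat b^\dag\hat b$, so that $\kappa_1n_1=\kappa_2n_2$ and $V_j=(2n_j+1)\openone$. Hence
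\begin{align}
\frac{s_1}{s_2}=\frac{2n_2+1}{2n_1+1}\le\max\{1,\kappa_1/\kappa_2\}.
\end{align}
Together with Eq.~(\ref{sum}), this gives $s_1\le1$ for $\kappa_1\le\kappa_2$. For $\kappa_1>\kappa_2$ it gives $s_1\le\kappa_1(\kappa_1+\kappa_2)/(\kappa_1^2+\kappa_2^2)\le(1+\sqrt2)/2$. These are the bounds quoted in Sec.~\ref{undamped}.

For the Hamiltonian (\ref{flat}), the Hamiltonian part of $\mathbf A$ has the six distinct eigenvalues $\pm ikG$. Each $\hat a_j$ contains $\hat e_k$ with squared amplitude $\frac13\cosh^2r$ and $\hat e_k^\dag$ with squared amplitude $\frac13\sinh^2r$. The mode $\hat b$ contains $\hat e_k$ with squared amplitude $\frac13$. By first-order perturbation theory, all eigenvalues of $\mathbf A$ have real part $-(\kappa_1+\kappa_2+\gamma_m)/3+O(1/G)$, so the system is stable for large $G$.

Solving the Lyapunov equation in the eigenbasis of $\mathbf A$ shows that all second moments of the $\hat e_k$ are $O(1/G)$, apart from the occupations. These tend to
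\begin{align}
\langle\hat e_k^\dag\hat e_k\rangle=\frac{(\kappa_1+\kappa_2)\sinh^2r+\gamma_m\bar n_{\rm th}}{\kappa_1+\kappa_2+\gamma_m},
\end{align}
independently of $k$. In the limit, $\hat c_1$ and $\hat c_2$ are therefore independent thermal modes with this occupation. Equation (\ref{stms}) then gives Eq.~(\ref{slin}).

Finally, let $\kappa_1=\kappa_2=\kappa$ and $\hat H_0=G(\hat c_2\hat b^\dag+\hat c_2^\dag\hat b)$. The equations for $\hat c_1^\dag$ and $(\hat c_2\pm\hat b)/\sqrt2$ close, with the distinct frequencies $0$ and $\pm G$. Phase symmetry removes the moments that do not oscillate at differences of these frequencies. The same perturbation argument gives independent thermal modes $\hat c_1$ and $\hat c_2$ as $G\to\infty$, with
\begin{align}
t_1=\frac1{\cosh2r},\qquad t_2=\frac{\kappa+\gamma_m}{\kappa\cosh2r+\gamma_m(2\bar n_{\rm th}+1)} .
\end{align}
By Eq.~(\ref{stms}), both $s_j$ tend to $1+\gamma_m/(2\kappa)=s_*$ as $r\to\infty$.

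\end{document}
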